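\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the optimal bounds for\\[2pt]
$(n,t,w,w-2)$-constant-power error-correcting cooling codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent{\bf Abstract:}
Constant-power error-correcting cooling (CPECC) codes keep the hottest wires of a bus idle, fix the number of transitions in a transmission, and correct errors. Liu, Zhang, Yu, Zhang and Ji [arXiv:2611.34386] recently proved two upper bounds for $(n,t,w,w-2)$-CPECC codes, one for $t<w-3$ and one for $t\geq w-3$. This paper derives both from one double count: write the classes of a greedy coloring as the rows of an array, and count by columns. The count is a direct form of an argument of Baumann and Briggs. For $t<w-3$ it is combined with a short induction that uses a lemma of Hajnal. The proofs of the upper bounds are self-contained. They also sharpen the second bound to one that is attained for infinitely many $n$, for all $t\geq1$ and $w\geq3$.

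\section{Introduction}

A wire of an on-chip bus gives off heat each time it switches. The cooling codes of Chee et al.\ \cite{cekv} limit the peak temperature by offering several codewords for each message, so that the sender can choose one that leaves the hottest wires alone. An $(n,t,w,e)$-CPECC code \cite{cekvw} does this for a bus with $n$ wires, subject to three requirements:
\begin{itemize}
\item[\textbf{A}($t$):] any prescribed $t$ wires can be kept from switching;
\item[\textbf{B}($w$):] each transmission switches exactly $w$ wires;
\item[\textbf{C}($e$):] the receiver can correct $e$ errors.
\end{itemize}
The largest possible number of messages is denoted by $C'(n,t,w,e)$.

We consider $e=w-2$. Zhao and Zhang bounded $C'(n,t,w,w-2)$ for $w\geq t^2+2t+2$ (see \cite[Theorem 4.1]{main}), and Liu et al.\ \cite{ltz} gave a bound valid for all $t$ and $w$. Liu, Zhang, Yu, Zhang and Ji \cite{main} then obtained the two sharper bounds that are the subject of this paper. Table I lists these results.

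\begin{center}
{\footnotesize TABLE I: UPPER BOUNDS FOR $C'(n,t,w,w-2)$}\\[4pt]
{\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Bound & Constraints & Reference & Proof here\\ \hline
$\binom n2/\binom{w+t}2$ & $w\geq t^2+2t+2$ & Zhao and Zhang & Theorem \ref{thm:code1}\\ \hline
$\binom n2/((2w-3)(t+1))$ & $w\geq3$ & \cite{ltz} & Theorem \ref{thm:code2}\\ \hline
formula \eqref{eq:code1} & $t<w-3$ & \cite[Theorem 3.4]{main} & Theorem \ref{thm:code1}\\ \hline
$\binom n2/((2w-3)(t+1)+z_{w-1}(t+1))$ & $w\geq4$, $t\geq w-3$ & \cite[Theorem 4.6]{main} & Theorem \ref{thm:code2}\\ \hline
$\binom n2/e_{w,t}$ & $w\geq4$, $t$ large & \cite[Theorem 4.12]{main} & Theorem \ref{thm:restate}\\ \hline
$\binom n2/F(t+1)$ & $w\geq3$ & & Theorem \ref{thm:code2}\\ \hline
\end{tabular}}
\end{center}
Here $z_{w-1}$, $e_{w,t}$ and $F$ are defined in Section \ref{sec:large}.

Both bounds of \cite{main} come from estimating the number of edges in a graph that still contains $K_w$ after any $t$ vertices are deleted. For $t<w-3$, the proof there uses the Erd\H{o}s--Gallai theorem on critical graphs, a random ordering, the Cauchy--Schwarz inequality and an optimization over the number of vertices. For $t\geq w-3$, it uses a random ordering, Brooks' theorem and an induction with four cases. We instead compare the graph with a disjoint union of cliques (Lemma \ref{lem:key}). The second bound then follows from one binomial identity. The first needs, in addition, a comparison that keeps the absence of $K_{w+t}$ (Lemma \ref{lem:two}).

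The graph problem has its own history. Such graphs are the $(K_w,t)$-stable graphs of Dudek, Szyma\'nski and Zwonek \cite{dsz}. Fouquet et al.\ \cite{ftvw} found the smallest ones for small $t$, and \.Zak \cite{zak} proved that they have at least $(2w-3)(t+1)$ edges, which is exact for large $t$. The work closest to ours is that of Baumann and Briggs \cite{bb}, which follows a partial result of Noble et al.\ \cite{noble}. They proved that, among graphs of given order in which every $k$ vertices contain a clique of given order, those with fewest edges are disjoint unions of cliques. Their theorem already implies the edge count in Lemma \ref{lem:key}, and removing a largest independent set is the step on which their induction rests. Our proof of that lemma carries out all the removals at once. It thereby avoids the induction and the auxiliary extremal graphs, and it also bounds the orders of the cliques, as Lemma \ref{lem:two} requires. The underlying count by color classes is the one behind the bound $v(G)+e(G)$ for the chromatic sum; see \cite{teams}. The contributions of this paper are this short form of the argument, Lemma \ref{lem:two}, and the derivation of the bounds of \cite{main} from them.

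Section 2 sets up the notation and proves the double count. Sections 3 and 4 treat $t<w-3$ and $t\geq w-3$, respectively, and each ends with codes that meet the bound. Section 5 contains some closing remarks.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$, and identify a binary word of length $n$ with its support.

\begin{definition}
Let $n,t,w,e$ be positive integers with $w>e$ and $n\geq t+w$. An $(n,t,w,e)$-CPECC code of size $M$ consists of families $\mathcal P_1,\dots,\mathcal P_M$ of subsets of $[n]$ such that:
\begin{itemize}
\item[\textbf{A}$(t)$:] for each $i$, every $t$-subset of $[n]$ is disjoint from some member of $\mathcal P_i$;
\item[\textbf{B}$(w)$:] all members of the families have size $w$;
\item[\textbf{C}$(e)$:] $|X\triangle Y|\geq2e+1$ whenever $X$ and $Y$ come from different families.
\end{itemize}
\end{definition}

The following notions from design theory serve only to show that the bounds are attained. A \emph{$k$-GDD of type $g^u$} is an edge decomposition of the complete multipartite graph with $u$ parts (\emph{groups}) of size $g$ into copies of $K_k$ (\emph{blocks}). An \emph{$(n,k,1)$-RBIBD} is an edge decomposition of $K_n$ into copies of $K_k$, arranged in \emph{parallel classes} that each partition the vertex set.

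\begin{theorem}[\cite{liu}]\label{thm:gdd}
Fix $k\geq2$ and $g\geq1$. A $k$-GDD of type $g^u$ exists for all sufficiently large $u$ such that $k-1$ divides $g(u-1)$ and $k(k-1)$ divides $g^2u(u-1)$.
\end{theorem}

\begin{theorem}[Wilson, \cite{wilson}]\label{thm:wilson}
Fix a graph $U$ with at least one edge. Then $K_n$ has an edge decomposition into copies of $U$ for all sufficiently large $n$ such that the number of edges of $U$ divides $\binom n2$ and the greatest common divisor of its degrees divides $n-1$.
\end{theorem}

Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, $\Delta(G)$ for its maximum degree, and $\tau_w(G)$ for the least number of vertices that meet every copy of $K_w$. For a graph with at least $t$ vertices, $\tau_w(G)\geq t+1$ says exactly that $G-S$ contains $K_w$ for every set $S$ of $t$ vertices. The next lemma is the translation used in \cite{ltz,main}.

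\begin{lemma}\label{lem:translate}
For $w\geq3$, $C'(n,t,w,w-2)$ is the largest number of pairwise edge-disjoint graphs $G_1,\dots,G_M$ on $[n]$ with $\tau_w(G_i)\geq t+1$ for all $i$.
\end{lemma}

\begin{proof}
Two $w$-sets satisfy $|X\triangle Y|\geq2w-3$ if and only if $|X\cap Y|\leq1$. Given a code, let the edges of $G_i$ be the pairs that lie in a member of $\mathcal P_i$. Then \textbf{C}$(w-2)$ makes the graphs edge-disjoint, and \textbf{A}$(t)$ gives $\tau_w(G_i)\geq t+1$. Conversely, given such graphs, let $\mathcal P_i$ consist of the vertex sets of the copies of $K_w$ in $G_i$.
\end{proof}

From now on $w\geq3$ is fixed and $d=w-1$. A \emph{partition} of $m$ is a list $a=(a_1,\dots,a_p)$ of positive integers with sum $m$. Let $U(a)$ be the disjoint union of the cliques $K_{d+a_1},\dots,K_{d+a_p}$. Destroying all copies of $K_w$ in $K_{d+a_i}$ takes exactly $a_i$ vertices, so
\[
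\tau_w(U(a))=m\qquad\text{and}\qquad e(U(a))=f(a):=\sum_{i=1}^p\binom{d+a_i}2 .
\]
Both upper bounds rest on the following lemma.

\begin{lemma}\label{lem:key}
If $\tau_w(G)\geq m\geq1$, then there is a partition $a$ of $m$ such that $e(G)\geq f(a)$ and $d+a_i\leq\Delta(G)+1$ for all $i$.
\end{lemma}

\begin{proof}
Let $R_1$ be a largest independent set of $G$, let $R_2$ be a largest independent set of $G-R_1$, and continue until no vertex is left. Then $|R_1|\geq|R_2|\geq\cdots$, and every vertex of $R_j$ has a neighbor in each of $R_1,\dots,R_{j-1}$. Write the vertices of $R_j$ in row $j$ of a left-justified array. If column $i$ has length $\lambda_i$, then it occupies rows $1,\dots,\lambda_i$. Hence $\lambda_i\leq\Delta(G)+1$, and counting each edge at its lower end gives
\[
e(G)\geq\sum_j(j-1)|R_j|=\sum_i\bigl(0+1+\dots+(\lambda_i-1)\bigr)=\sum_i\binom{\lambda_i}2 .
\]
A copy of $K_w$ uses $d+1$ different rows, so it has a vertex below row $d$. Hence
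\[
m\leq\tau_w(G)\leq\sum_{i:\ \lambda_i>d}(\lambda_i-d).
\]
Decrease the terms of this sum until they add up to $m$, and let $a$ consist of those that remain positive.
\end{proof}

\section{Optimal $(n,t,w,w-2)$-CPECC codes for $t<w-3$}

In this range we must show that a graph without $K_{w+t}$ has at least as many edges as a union of two cliques. We prepare with two lemmas. The first is due to Hajnal \cite{hajnal}, and it was applied to the case $t=1$ in \cite{ltz}. We include its usual proof.

\begin{lemma}[Hajnal]\label{lem:hajnal}
Suppose that the largest cliques of $G$ have $r$ vertices and that no vertex lies in all of them. Then their union has at least $2r$ vertices.
\end{lemma}

\begin{proof}
Go through the largest cliques one at a time, and let $A$ and $W$ be the intersection and the union of those seen so far. After the first one, $|A|+|W|=2r$. Let $Q$ be the next clique. Each vertex of $A$ is adjacent to all other vertices of $W$, so $(A\setminus Q)\cup(Q\cap W)$ is a clique. Thus $|A\setminus Q|\leq r-|Q\cap W|=|Q\setminus W|$, and $|A|+|W|$ does not decrease. At the end $A$ is empty.
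\end{proof}

\begin{lemma}\label{lem:two}
If $\tau_w(G)\geq m\geq1$ and $G$ is $K_{d+m}$-free, then $e(G)\geq f(a)$ for some partition $a$ of $m$ with at least two parts.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ there is no such graph. Let $m\geq2$ and $r=d+m-1$.

Suppose that some vertex $v$ has degree at least $r-1$ and $G-v$ is $K_r$-free. Since $\tau_w(G-v)\geq m-1$, induction gives $e(G-v)\geq f(a)$ for a partition $a$ of $m-1$ with at least two parts. In particular $a_1\leq m-2$. Adding $1$ to $a_1$ increases $f(a)$ by $d+a_1\leq r-1\leq e(G)-e(G-v)$, as required.

Now suppose that there is no such vertex. If $G$ is $K_r$-free, this means that $\Delta(G)\leq r-2$. The partition in Lemma \ref{lem:key} then has all parts at most $m-2$, so it has at least two parts. If $G$ contains $K_r$, then the copies of $K_r$ are its largest cliques, and no vertex lies in all of them. By Lemma \ref{lem:hajnal}, at least $2r$ vertices have degree at least $r-1$, so $e(G)\geq2\binom r2\geq f(m-1,1)$.
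\end{proof}

Put
\[
B(w,t)=\binom{w+\lfloor(t-1)/2\rfloor}2+\binom{w+\lceil(t-1)/2\rceil}2 .
\]
The next theorem is \cite[Theorem 3.3]{main}, without its assumption on the minimum degree.

\begin{theorem}\label{thm:graph1}
Let $t\geq1$, $w>t+3$ and $\tau_w(G)\geq t+1$. If $G$ is $K_{w+t}$-free, then
\[
e(G)\geq B(w,t)>\binom{w+t}2,
\]
and the bound $B(w,t)$ is sharp. Consequently $e(G)\geq\binom{w+t}2$ in all cases, with equality if and only if $G$ is $K_{w+t}$ apart from isolated vertices.
\end{theorem}

\begin{proof}
Let $m=t+1$, so that $2\leq m\leq d-2$. For positive integers $x,y$ with $x+y\leq m$,
\[
f(x,y)-f(x+y)=\binom d2-xy\geq\binom d2-\frac{(d-2)^2}4>0 .
\]
So merging two parts of a partition of $m$ decreases $f$. Among the partitions with at least two parts, $f$ is therefore least at one with exactly two parts, and by convexity at $a=(\lfloor m/2\rfloor,\lceil m/2\rceil)$. For this partition, $f(a)=B(w,t)>f(m)=\binom{w+t}2$. Lemma \ref{lem:two} now gives the bound, and the $K_{w+t}$-free graph $U(a)$, whose minimum degree is at least $w-1$, attains it. The last assertion follows by distinguishing whether or not $G$ contains $K_{w+t}$.
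\end{proof}

We obtain the first main bound, \cite[Theorem 3.4]{main}. This last step is the same as in \cite{main}.

\begin{theorem}\label{thm:code1}
Let $t\geq1$, $w>t+3$ and $n\geq t+w$. Put $k=w+t$ and $J=\left\lfloor\frac nk\left\lfloor\frac{n-1}{k-1}\right\rfloor\right\rfloor$. Then
\begin{equation}\label{eq:code1}
C'(n,t,w,w-2)\leq J+\left\lfloor\frac{n(n-1)-Jk(k-1)}{2B(w,t)}\right\rfloor .
\end{equation}
\end{theorem}

\begin{proof}
Take $G_1,\dots,G_M$ as in Lemma \ref{lem:translate}, and suppose that exactly $b$ of them contain $K_k$. A point lies in at most $\lfloor\frac{n-1}{k-1}\rfloor$ edge-disjoint copies of $K_k$, so $b\leq J$. Write $B=B(w,t)$. By Theorem \ref{thm:graph1},
\[
\binom n2\geq b\binom k2+(M-b)B\geq J\binom k2+(M-J)B,
\]
where the second inequality uses $B>\binom k2$. Solving for the integer $M$ gives \eqref{eq:code1}.
\end{proof}

For completeness, we recall the construction of \cite[Theorem 3.5]{main}, which shows that \eqref{eq:code1} is attained.

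\begin{theorem}[\cite{main}]
Let $t$ be odd and $w>t+3$, and put $k=w+t$ and $g=w+\frac{t-1}2$. If $n$ is sufficiently large, $g\mid n$, $k-1\mid n-g$ and $k(k-1)\mid n(n-g)$, then
\[
C'(n,t,w,w-2)=\frac{n(n-g)}{k(k-1)}+\left\lfloor\frac n{2g}\right\rfloor .
\]
\end{theorem}

\begin{proof}
Take a $k$-GDD of type $g^{n/g}$ from Theorem \ref{thm:gdd}. Its $\frac{n(n-g)}{k(k-1)}$ blocks are copies of $U(t+1)$. Turning the groups into cliques and pairing them gives $\lfloor\frac n{2g}\rfloor$ copies of $U(\frac{t+1}2,\frac{t+1}2)$. All these graphs are edge-disjoint, so Lemma \ref{lem:translate} gives the lower bound. It agrees with \eqref{eq:code1}, because $J=\frac{n(n-g)}{k(k-1)}$ and $B(w,t)=g(g-1)$.
\end{proof}

\section{Optimal $(n,t,w,w-2)$-CPECC codes for $t\geq w-3$}\label{sec:large}

The results of this section are of most interest for $t\geq w-3$, but their proofs do not use this restriction.

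\subsection{Upper bound for $(n,t,w,w-2)$-CPECC codes}

As in \cite{main}, let $I_p$ be the set of integers from $p(d-1)$ to $pd$, and let
\[
z_d(m)=\min_{p\geq0}\dist(m,I_p).
\]
For $m\geq1$, let $F(m)$ be the minimum of $f(a)$ over all partitions $a$ of $m$. By convexity, only partitions whose parts differ by at most one need to be considered.

The \emph{$2$-shadow} of a hypergraph $H$ is the graph formed by the pairs that lie in a hyperedge. The \emph{transversal number} $\tau(H)$ is the least number of vertices that meet all hyperedges. The next theorem contains \cite[Theorems 4.4 and 4.5]{main}.

\begin{theorem}\label{thm:graph2}
If $\tau_w(G)\geq m\geq1$, then
\[
e(G)\geq F(m)\geq(2d-1)m+z_d(m).
\]
In particular, if $Q$ is the $2$-shadow of a $(d+1)$-uniform hypergraph $H$ with $\tau(H)=m\geq0$, then $e(Q)\geq(2d-1)m+z_d(m)$.
\end{theorem}

\begin{proof}
The first inequality is Lemma \ref{lem:key}. For the second, let $x$ be a positive integer at distance $j$ from $\{d-1,d\}$. Then
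\begin{equation}\label{eq:identity}
\binom{d+x}2-(2d-1)x=\frac{(x-d)(x-d+1)}2=\frac{j(j+1)}2\geq j,
\end{equation}
with equality when $j\leq1$. Given a partition $(a_1,\dots,a_p)$ of $m$, let $b_i$ be the element of $\{d-1,d\}$ nearest to $a_i$. Since $\sum_ib_i\in I_p$,
\[
f(a)-(2d-1)m\geq\sum_i|a_i-b_i|\geq\Bigl|m-\sum_ib_i\Bigr|\geq z_d(m).
\]
Finally, every hyperedge of $H$ spans a copy of $K_w$ in $Q$, so $\tau_w(Q)\geq\tau(H)$. The case $m=0$ is trivial, since $z_d(0)=0$.
\end{proof}

This gives the second main bound, \cite[Theorem 4.6]{main}, in a sharper form.

\begin{theorem}\label{thm:code2}
Let $t\geq1$, $w\geq3$ and $n\geq t+w$. Then
\[
C'(n,t,w,w-2)\leq\frac{n(n-1)}{2F(t+1)}\leq\frac{n(n-1)}{2\bigl((2w-3)(t+1)+z_{w-1}(t+1)\bigr)} .
\]
\end{theorem}

\begin{proof}
The graphs in Lemma \ref{lem:translate} are edge-disjoint subgraphs of $K_n$. Apply Theorem \ref{thm:graph2} to each of them with $m=t+1$.
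\end{proof}

\begin{remark}
The second inequality can be strict. For $w=t=8$ we have $F(9)=\binom{16}2=120$, whereas $13\cdot9+z_7(9)=119$.
\end{remark}

\subsection{The bound in terms of $e_{w,t}$}

Let $w\geq4$. The quantity $e_{w,t}$ of \cite{main} is the minimum of $f(a)$ over the partitions $a$ of $t+1$ with all parts in $\{w-3,w-2,w-1,w\}$, provided that such a partition exists. The next theorem contains \cite[Theorems 4.11 and 4.12]{main}, together with the extension announced in Section 5 of that paper.

\begin{theorem}\label{thm:restate}
Let $w\geq4$ and $t\geq1$. The number $e_{w,t}$ is defined if $t+1\geq(w-3)\lfloor\frac{w-2}3\rfloor$. Whenever it is defined,
\[
e_{w,t}=F(t+1)=(2w-3)(t+1)+z_{w-1}(t+1),
\]
and so $C'(n,t,w,w-2)\leq\frac{n(n-1)}{2e_{w,t}}$ for $n\geq t+w$.
\end{theorem}

\begin{proof}
Put $m=t+1$ and $\delta_p=\dist(m,I_p)$. Call $p$ \emph{admissible} if $p(d-2)\leq m\leq p(d+1)$, or equivalently $\delta_p\leq p$. The number of parts of any partition allowed in $e_{w,t}$ is admissible. Conversely, let $p$ be admissible. Write the point of $I_p$ nearest to $m$ as a sum of $p$ terms from $\{d-1,d\}$, and reach $m$ by changing $\delta_p$ of the terms by one, all in the same direction. By \eqref{eq:identity}, the resulting partition shows that $e_{w,t}\leq(2d-1)m+\delta_p$.

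If $m\geq(d-2)\lfloor\frac{d-1}3\rfloor$, then $q=\lfloor\frac m{d-2}\rfloor$ is admissible, because $0\leq m-q(d-2)\leq d-3\leq3q$. This proves the first assertion.

Now let $q$ be any admissible number, and let $p$ be the largest index with $\delta_p=z_d(m)$. If $q\leq p$, then $\delta_p\leq\delta_q\leq q\leq p$. If $q>p$, then $m\geq(p+1)(d-2)$. Also $\delta_{p+1}>\delta_p$, which forces $m$ to lie to the left of $I_{p+1}$. Hence
\[
\delta_p<\delta_{p+1}=(p+1)(d-1)-m\leq p+1 .
\]
In both cases $p$ is admissible. Thus $F(m)\leq e_{w,t}\leq(2d-1)m+z_d(m)$, and Theorems \ref{thm:graph2} and \ref{thm:code2} complete the proof.
\end{proof}

\subsection{Codes attaining the bound}

Graph packings were used to construct these codes in \cite{ltz}, and part (1) below follows that idea. Part (2) is the construction of \cite[Theorem 4.14]{main}.

\begin{theorem}\label{thm:attain}
Let $t\geq1$ and $w\geq3$. Then $C'(n,t,w,w-2)=\frac{n(n-1)}{2F(t+1)}$ in each of the following cases.
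\begin{enumerate}
\item[$(1)$] $n$ is sufficiently large and $n\equiv1\pmod{2F(t+1)}$.
\item[$(2)$] $t+1=(w-3)l$ for a positive integer $l$ with $3l\leq w-1$, $l(2w-4)$ divides $n$, and an $(n,2w-4,1)$-RBIBD exists. In this case $F(t+1)=(2w-3)(t+1)+l$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=t+1$. By Lemma \ref{lem:translate} and Theorem \ref{thm:code2}, it suffices to decompose $K_n$ into copies of $U(a)$, where $a$ is a partition of $m$ with $f(a)=F(m)$.

(1) The greatest common divisor of the degrees of $U(a)$ divides their sum $2F(m)$. So Theorem \ref{thm:wilson} applies.

(2) Here $m=l(d-2)$. We have $\dist(m,I_p)\geq l$ for $p\geq l$, and $\dist(m,I_p)\geq d-2l\geq l$ for $p<l$. So $z_d(m)\geq l$. The partition $a$ with $l$ parts equal to $d-2$ has $f(a)=(2d-1)m+l$ by \eqref{eq:identity}, and hence $f(a)=F(m)$ by Theorem \ref{thm:graph2}. Splitting each parallel class into sets of $l$ blocks gives the decomposition.
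\end{proof}

\section{Concluding remarks}

The two upper bounds of \cite{main} have a common source in Lemma \ref{lem:key}. Since $C'(n,t,w,w-2)$ is nondecreasing in $n$, Theorems \ref{thm:code2} and \ref{thm:attain} also give
\[
\lim_{n\to\infty}\frac{C'(n,t,w,w-2)}{\binom n2}=\frac1{F(t+1)}\qquad(t\geq1,\ w\geq3).
\]
Section 5 of \cite{main} asks for optimal codes with $w\geq8$ and $w-3\leq t<(w-3)\lfloor\frac{w-2}3\rfloor-1$. Theorem \ref{thm:attain}(1) provides them for infinitely many lengths. We have not determined when \eqref{eq:code1} is attained for even $t$ with a nonzero second term. It would also be interesting to find an analogue of Lemma \ref{lem:key} that counts triples, which is what the case $e=w-3$ studied by Tong and Hu \cite{th} calls for.

\section*{Declaration on the use of generative AI}

This paper was written by an AI system.

\end{document}
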